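# A direct proof of the Fernández–Ivanov–Ugarte–Villacampa theorem on five-dimensional heterotic nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Ivanov, Ugarte and Villacampa constructed a six-parameter family of compact supersymmetric solutions of the heterotic equations of motion in dimension five. We give a short proof of their theorem from the definitions. The three Killing spinor equations reduce to one algebraic condition. The errors in the Bianchi identity and in the Einstein equation are multiples of the same constant. The proof uses neither almost contact geometry nor the theorem that derives the equations of motion from supersymmetry.

## 1. The theorem

### Conventions

Indices refer to an orthonormal frame, and repeated indices are summed. We identify vectors with 1-forms, and 2-forms with skew endomorphisms by $g(\beta X,Y)=\beta(X,Y)$. For skew matrices put
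$$\langle B,C\rangle=\sum_{k<l}B_{kl}C_{kl}.$$
For a matrix-valued 2-form $F$ put
$$\langle F\wedge F\rangle=\sum_{k<l}F^k_l\wedge F^k_l,\qquad (F\circ F)_{ij}=\langle F_{im},F_{jm}\rangle,\qquad |F|^2=\sum_{i<j}|F_{ij}|^2 .$$
For an ordinary 2-form, $(\omega\circ\omega)_{ij}=\omega_{im}\omega_{jm}$. Clifford multiplication satisfies $X\cdot X=|X|^2$, so a skew endomorphism $\beta$ lifts to spinors as multiplication by $-\frac12\beta$.

### The equations

The fields are a metric $g$, a 3-form $H$, a function $\phi$, a gauge connection $A$ with curvature $F$, and a metric connection $\nabla$ on the tangent bundle with curvature $R$. Write $H_X=X\lrcorner H$. Then $\nabla^+_X=\nabla^g_X+\frac12H_X$ is the unique metric connection with torsion $H$.

The Killing spinor equations and the Bianchi identity (anomaly cancellation) are
$$\nabla^+\epsilon=0,\qquad (d\phi-\tfrac12H)\cdot\epsilon=0,\qquad F\cdot\epsilon=0, \tag{1}$$
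$$\mathcal B:=dH-\tfrac{\alpha'}4\big(\langle R\wedge R\rangle-\langle F\wedge F\rangle\big)=0. \tag{2}$$
In the notation of [FIUV], (2) reads $dH=2\pi^2\alpha'\,(p_1(\nabla)-p_1(A))$. The equations of motion are
$$\mathcal E_{ij}:=\mathrm{Ric}^g_{ij}-\tfrac14H_{imn}H_{jmn}+2\nabla^g_i\nabla^g_j\phi+\tfrac{\alpha'}4(R\circ R-F\circ F)_{ij}=0, \tag{3}$$
$$\nabla^g_i(e^{-2\phi}H_{ijk})=0,\qquad \nabla^+_i(e^{-2\phi}F_{ij})=0. \tag{4}$$
The last derivative is gauge covariant.

### The examples

Let $N$ be the compact quotient of $\mathbb R^2\times\mathbb R^2\times\mathbb R$ by the integer Heisenberg group, which acts by
$$(x,y,z)\mapsto(x+p,\ y+p',\ z+t+p\cdot y),\qquad p,p'\in\mathbb Z^2,\ t\in\mathbb Z.$$
The forms $dx_i$, $dy_i$ and $\theta=x_1dy_1+x_2dy_2-dz$ descend to $N$.

Fix $(a,b,c)\ne0$ and put $q=a^2+b^2$ and $r=q+c^2$. Define a coframe on $N$ as follows.

* If $q\neq0$, let $e^1=r\,dx_1$, $\ \eta=r^2\theta$ and $(e^2,e^3,e^4)=u\,dy_1+v\,dx_2+w\,dy_2$, where
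$$u=(a,b,c),\qquad v=\tfrac rq(b,-a,0),\qquad w=(-ac,-bc,q).$$
* If $q=0$, let $(e^1,e^2,e^3,e^4,\eta)=(dx_1,dy_2,dx_2,dy_1,c\,\theta)$.

Let $g$ make this coframe orthonormal. With the $SU(2)$-structure $(\eta,\ e^{12}+e^{34},\ e^{13}+e^{42},\ e^{14}+e^{23})$, this is the nilmanifold $N(2,1)_{a,b,c}$ of [FIUV]. An *$SU(2)$-instanton* is a connection whose curvature forms are pointwise of the anti-self-dual type
$$\omega_{\lambda,\mu,\tau}=\lambda(e^{12}-e^{34})+\mu(e^{13}+e^{24})+\tau(e^{14}-e^{23}).$$
In the trivialisation of $TN$ given by the coframe, the connection $A_{\lambda,\mu,\tau}$ of [FIUV] is $d+\eta\otimes\omega_{\lambda,\mu,\tau}$.

**Theorem 1** ([FIUV, Theorem 4.4]). *Let $s=\lambda^2+\mu^2+\tau^2$ satisfy $0<s<r$. On $(N,g)$ take*
$$H=\eta\wedge d\eta,\qquad \phi\ \text{constant},\qquad \nabla=\nabla^+,\qquad A=A_{\lambda,\mu,\tau},\qquad \alpha'=\frac2{r-s}>0 .$$
*Then $H\ne0$, and $A$ is a non-flat $SU(2)$-instanton. Equations (1) hold for a two-dimensional complex space of spinors, and (2), (3), (4) hold. The metric is*
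$$g=r^2dx_1^2+\tfrac{r^2}{q}\,dx_2^2+r\,dy_1^2+rq\,dy_2^2+r^4\theta^2\qquad(q\neq0),$$
$$g=dx_1^2+dx_2^2+dy_1^2+dy_2^2+c^2\theta^2\qquad(q=0).$$

Two details of the statement in [FIUV] need comment.

1. The coefficient of $dx_2^2$ is printed there as $r^2$. The coframe given there, which is the one above, yields $r^2/q$.
2. The same inner product on matrices must be used in (2) and (3). We use the one fixed by the definition of $p_1$ in [FIUV], which gives their value of $\alpha'$. Summing over all ordered pairs of matrix indices in both equations, as in [I], halves $\alpha'$. Doing so in only one of them would make them incompatible on these examples, as (7) below shows.

## 2. Earlier proofs, and what is new

The proof in [FIUV] has three parts.

* Supersymmetry comes from their Theorem 2.5. This uses the Friedrich–Ivanov theory of almost contact structures with skew torsion [FI1, FI2], and results of [II] applied to an $SU(3)$-structure on $N\times\mathbb R$.
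* The Bianchi identity comes from componentwise calculations of two curvatures.
* The equations of motion come from $\nabla^+H=0$, the resulting pair symmetry of the curvature, and their Theorem 3.1. That theorem rests on the Ricci formula of [FI1, Proposition 9.1].

Later work shortens some of these parts. Agricola, Ferreira and Friedrich [AFF] computed $\nabla^+$ and its curvature on Heisenberg groups of every odd dimension, starting from the existence theorem of [FI1]. For the seven-dimensional examples of [FIUV7], it is noted in [OLM, §5.1.1] that connection forms proportional to $\eta$ give instantons.

Ivanov [I] proved that, given (1) and (2), the equations of motion hold exactly when $\nabla$ is an instanton. Martelli and Sparks [MS, Appendix A] gave a simpler spinorial proof of this integrability theorem, by a method also found in [GMPW]. The shortest earlier route to Theorem 1 that I know combines [AFF], [FI2] and [MS].

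**What is new here is the proof, which needs none of these general theorems.**

* We write down $\nabla^+$ and recognise it by its torsion. We never compute the Levi-Civita connection or a Nijenhuis tensor.
* We exhibit the spinors by one factorisation in the Clifford algebra.
* We replace the integrability theorem by the two identities (7), which hold with or without supersymmetry.

The examples and the formulas for $\nabla^+$ and its curvature are not new. A direct check of the field equations on the three-dimensional Heisenberg group appears in [MPS], where there is no gauge field and (2) is vacuous.

## 3. The proof

We need one standard identity (see [FI1]), which we derive. Substituting $\nabla^+_X=\nabla^g_X+\frac12H_X$ into the definition of curvature gives
$$R^+(X,Y)=R^g(X,Y)+\tfrac12(\nabla^g_XH)_Y-\tfrac12(\nabla^g_YH)_X+\tfrac14[H_X,H_Y]. \tag{5}$$
Take the trace $\mathrm{Ric}^+_{jk}=g(R^+(e_i,e_j)e_k,e_i)$. Since traces of a 3-form vanish,
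$$\mathrm{Ric}^+_{jk}=\Big(\mathrm{Ric}^g_{jk}-\tfrac14H_{jmn}H_{kmn}\Big)+\tfrac12\nabla^g_iH_{ijk}. \tag{6}$$
The bracket is symmetric in $j,k$, and the last term is skew.

The dimension plays no role in the main calculation, so we leave it arbitrary. "Constant" means having constant components in the given frame. Spinors belong to the spin structure defined by that frame.

**Proposition 2.** *Let $e^1,\dots,e^n,\eta$ be a global orthonormal coframe such that $de^i=0$ and $\omega:=d\eta$ is a constant combination of the $e^{ij}$. Let $B$ be a constant skew matrix of any size. Take $H=\eta\wedge\omega$, $\phi$ constant, $\nabla=\nabla^+$ and $A=d+\eta\otimes B$. Then:*

1. *$F=\omega\otimes B$, and every constant spinor with $\omega\cdot\epsilon=0$ solves (1).*
2. *Both equations (4) hold.*
3. *With $\kappa=1-\frac{\alpha'}4\big(|\omega|^2-|B|^2\big)$,*
$$\mathcal B=\kappa\ \omega\wedge\omega,\qquad \mathcal E=-\kappa\ \omega\circ\omega. \tag{7}$$

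*Proof.* **The connections.** Let $\xi$ be the vector dual to $\eta$. Constant vector fields satisfy $[X,Y]=-\omega(X,Y)\xi$. So the metric connection $d+\eta\otimes\omega$ on the tangent bundle has torsion
$$\eta(X)\,\omega Y-\eta(Y)\,\omega X+\omega(X,Y)\,\xi .$$
The inner product of this vector with $Z$ is $(\eta\wedge\omega)(X,Y,Z)$. A metric connection is determined by its torsion, so
$$\nabla^+=d+\eta\otimes\omega .$$
Since $\eta\wedge\eta=0$, a connection $d+\eta\otimes C$ with $C$ constant has curvature $\omega\otimes C$. Hence
$$R=\omega\otimes\omega,\qquad F=\omega\otimes B. \tag{8}$$

**Supersymmetry.** For a constant spinor $\epsilon$,
$$\nabla^+_X\epsilon=-\tfrac12\eta(X)\,\omega\cdot\epsilon,\qquad H\cdot\epsilon=\eta\cdot\omega\cdot\epsilon,\qquad F\cdot\epsilon=(\omega\cdot\epsilon)\otimes B .$$
All three vanish if $\omega\cdot\epsilon=0$.

**The Bianchi identity.** We have $dH=\omega\wedge\omega$. By (8),
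$$\langle R\wedge R\rangle-\langle F\wedge F\rangle=(|\omega|^2-|B|^2)\,\omega\wedge\omega .$$
Thus $\mathcal B=\kappa\,\omega\wedge\omega$.

**The equations of motion.** By (8),
$$\mathrm{Ric}^+_{jk}=\omega_{ij}\omega_{ki}=-(\omega\circ\omega)_{jk},$$
which is symmetric. The skew part of (6) therefore gives $\nabla^g_iH_{ijk}=0$. The symmetric part, with (8), gives
$$\mathcal E=-\omega\circ\omega+\tfrac{\alpha'}4(|\omega|^2-|B|^2)\,\omega\circ\omega=-\kappa\,\omega\circ\omega .$$
Finally, the covariant derivative of $F=\omega\otimes B$ along $X$, taken with $\nabla^+$ and $A$, is
$$\eta(X)\big([\omega,\omega]\otimes B+\omega\otimes[B,B]\big)=0,$$
where the brackets are matrix commutators. So the second equation in (4) holds. ∎

**Proof of Theorem 1.** Clearly $de^i=0$. We check that $d\eta=\omega_{a,b,c}$, which is immediate if $q=0$.

If $q\ne0$, the vectors $u,v,w$ are orthogonal, their squared lengths are $r,\ r^2/q,\ rq$, and $v\times w=-ru$. This gives the stated metric. It also gives
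$$\begin{aligned}\omega_{a,b,c}&=e^1\wedge(ae^2+be^3+ce^4)-(ae^{34}+be^{42}+ce^{23})\\&=r^2dx_1\wedge dy_1-\det(u,v,w)\,dx_2\wedge dy_2=r^2d\theta=d\eta .\end{aligned}$$

Apply Proposition 2 with $\omega=\omega_{a,b,c}$ and $B=\omega_{\lambda,\mu,\tau}$. Then $H=\eta\wedge\omega\neq0$. The curvature $F=\omega\otimes B$ is nonzero and anti-self-dual, so $A$ is a non-flat instanton. Since $|\omega|^2=2r$ and $|B|^2=2s$,
$$\kappa=1-\tfrac{\alpha'}2(r-s)=0 .$$
So (2), (3) and (4) hold.

It remains to find the spinors. In the Clifford algebra, $\nu=e^{1234}$ has square $1$ and anticommutes with $e^1$. Hence $\ker(1+\nu)$ is a two-dimensional subspace of the spinor module $\mathbb C^4$. Also
$$\omega_{a,b,c}=(ae^{12}+be^{13}+ce^{14})\cdot(1+\nu).$$
So every constant spinor in $\ker(1+\nu)$ satisfies $\omega\cdot\epsilon=0$, and therefore solves (1). ∎

## 4. Two consequences of the calculation

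**The dilaton equation.** For constant $\phi$, the dilaton equation of the action in [FIUV] is
$$\mathrm{Scal}^g-\tfrac12|H|^2+\tfrac{\alpha'}4(|R|^2-|F|^2)=0,\qquad |H|^2=\tfrac16H_{ijk}H_{ijk}.$$
In Proposition 2 we have $|H|^2=|\omega|^2$, and the trace of (6) gives $\mathrm{Scal}^g=-\frac12|\omega|^2$. By (8), the left side equals $-\kappa|\omega|^2$. So this equation also holds when $\kappa=0$.

**Other dimensions.** On the Heisenberg nilmanifold of dimension $2m+1$, choose nonzero reals $t_1,\dots,t_m$ and put
$$e^{2j-1}=dx_j/t_j,\qquad e^{2j}=dy_j,\qquad \eta=\sum_j x_jdy_j-dz .$$
Then $\omega=\sum_j t_j\,e^{2j-1}\wedge e^{2j}$. For any $B$ with $|B|<|\omega|$, Proposition 2 gives a compact solution of (2)–(4) with $\alpha'=4/(|\omega|^2-|B|^2)$.

The eigenvalues of $\omega$ on spinors are $\sqrt{-1}\,\sum_j\pm t_j$, and the second equation in (1) forces $\omega\cdot\epsilon=0$. So this solution is supersymmetric exactly when one of these signed sums vanishes.

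## Appendix. The curvature criterion

The proof above bypasses Theorem 3.1 of [FIUV]. That criterion is also announced in their abstract, so we include a proof of it, together with Ivanov's strengthening [I]. The method is the known spinorial one [FI1, GMPW, MS], specialised to dimension five. Nothing above depends on this appendix.

Let $\epsilon$ be a nowhere vanishing spinor on a Riemannian spin 5-manifold. The group $Spin(5)=Sp(2)$ is transitive on $S^7$. So at each point there is an orthonormal coframe $e^1,\dots,e^4,\eta$ with $\nu\cdot\epsilon=-\epsilon$, where $\nu=e^{1234}$. Let $\xi$ be dual to $\eta$, call $\ker\eta$ horizontal, and put
$$g_0=g-\eta\otimes\eta,\qquad \Phi=e^{12}+e^{34}.$$
The stabiliser of $\epsilon$ has dimension $10-7=3$. By the factorisation in Section 3, the 2-forms annihilating $\epsilon$ are therefore exactly the horizontal anti-self-dual ones.

**Theorem 3** ([FIUV, Theorem 3.1], [I]). *Suppose that (1) and (2) hold, with $\alpha'\ne0$ and $\phi$ arbitrary. The following are equivalent:*

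* *(i) the Einstein equation (3);*
* *(ii) $\frac14\langle R\wedge R\rangle_{imkl}\,\Phi_{kl}\Phi_{mj}=(R\circ R)_{ij}$;*
* *(iii) $\nabla$ is an $SU(2)$-instanton.*

*Proof.* Sum $g(R^+(V,X)Y,Z)$ cyclically over $X,Y,Z$, using (5). The Riemannian term drops out. The derivative terms give $\nabla^g_VH+\frac12V\lrcorner dH$, and the commutator gives $(\nabla^+_V-\nabla^g_V)H$. Thus
$$e^i\wedge R^+(V,e_i)=\nabla^+_VH+\tfrac12V\lrcorner dH,\qquad\text{while}\qquad e_i\lrcorner R^+(V,e_i)=\mathrm{Ric}^+(V,\cdot).$$
The sum of these two forms is the Clifford product $e^i\cdot R^+(V,e_i)$, which kills the parallel spinor $\epsilon$. Differentiating the second equation in (1) gives $(\nabla^+_VH)\cdot\epsilon=2(\nabla^+_Vd\phi)\cdot\epsilon$. So $P=\mathrm{Ric}^++2\nabla^+d\phi$ satisfies
$$P(V,\cdot)\cdot\epsilon=-\tfrac12(V\lrcorner dH)\cdot\epsilon. \tag{9}$$

Write $dH=h\nu+\eta\wedge\gamma$ with $\gamma$ horizontal. For horizontal $V$, the right side of (9) is
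$$\tfrac h2\,V\cdot\epsilon+\tfrac12\,\eta\cdot(V\lrcorner\gamma)\cdot\epsilon .$$
Separate (9) into the two eigenspaces of $\nu$. The horizontal part of $P(V,\cdot)$ is then $\frac h2V$, and
$$(V\lrcorner\gamma)\cdot\epsilon=2P(V,\xi)\,\epsilon .$$
A 3-form in four dimensions is decomposable, hence so is $V\lrcorner\gamma$. Its Clifford square is therefore $-|V\lrcorner\gamma|^2$. This gives $4P(V,\xi)^2=-|V\lrcorner\gamma|^2$, so both sides vanish and $\gamma=0$. Taking $V=\xi$ in (9) now gives $P(\xi,\cdot)=0$. We conclude that
$$dH=h\nu,\qquad P=\tfrac h2\,g_0 .$$

Since $F$ is horizontal and anti-self-dual,
$$\langle F\wedge F\rangle=-|F|^2\nu,\qquad F\circ F=\tfrac12|F|^2g_0. \tag{10}$$
By (2), $\langle R\wedge R\rangle=f\nu$ for some $f$, and $h=\frac{\alpha'}4(f+|F|^2)$. By (6), the first three terms of $\mathcal E$ are the symmetric part of $P$. Therefore
$$\mathcal E=\tfrac{\alpha'}4\big(R\circ R+\tfrac f2\,g_0\big).$$
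The left side of (ii) is $-\frac f2g_0$, so (i) and (ii) are equivalent.

If (iii) holds, then (10) applies to $R$ and gives $\mathcal E=0$. Conversely, write $R=R_{\rm sd}+R_{\rm asd}+\eta\wedge\rho$, with horizontal self-dual and anti-self-dual parts and $\rho$ horizontal. Then $f=|R_{\rm sd}|^2-|R_{\rm asd}|^2$, so
$$\operatorname{tr}\mathcal E=\tfrac{\alpha'}4\big(4|R_{\rm sd}|^2+2|\rho|^2\big).$$
Hence (i) implies (iii). ∎

## References

[AFF] I. Agricola, A. C. Ferreira, T. Friedrich, *The classification of naturally reductive homogeneous spaces in dimensions $n\le6$*, Differential Geom. Appl. 39 (2015); arXiv:1407.4936.

[FI1] T. Friedrich, S. Ivanov, *Parallel spinors and connections with skew-symmetric torsion in string theory*, Asian J. Math. 6 (2002).

[FI2] T. Friedrich, S. Ivanov, *Almost contact manifolds, connections with torsion, and parallel spinors*, J. Reine Angew. Math. 559 (2003).

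[FIUV] M. Fernández, S. Ivanov, L. Ugarte, R. Villacampa, *Compact supersymmetric solutions of the heterotic equations of motion in dimension 5*, Nuclear Phys. B 820 (2009); arXiv:0811.2137. Numbering and formulas refer to the arXiv version.

[FIUV7] M. Fernández, S. Ivanov, L. Ugarte, R. Villacampa, *Compact supersymmetric solutions of the heterotic equations of motion in dimensions 7 and 8*, Adv. Theor. Math. Phys. 15 (2011); arXiv:0806.4356.

[GMPW] J. Gauntlett, D. Martelli, S. Pakis, D. Waldram, *G-structures and wrapped NS5-branes*, Comm. Math. Phys. 247 (2004).

[I] S. Ivanov, *Heterotic supersymmetry, anomaly cancellation and equations of motion*, Phys. Lett. B 685 (2010); arXiv:0908.2927.

[II] P. Ivanov, S. Ivanov, *$SU(3)$-instantons and $G_2$, $Spin(7)$-heterotic string solitons*, Comm. Math. Phys. 259 (2005); arXiv:math/0312094.

[MPS] A. Moroianu, M. Pino Carmona, C. S. Shahbazi, *Three-dimensional compact Heterotic solitons with parallel torsion*, arXiv:2601.10270.

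[MS] D. Martelli, J. Sparks, *Non-Kähler heterotic rotations*, Adv. Theor. Math. Phys. 15 (2011); arXiv:1010.4031.

[OLM] X. de la Ossa, M. Larfors, M. Magill, *Almost contact structures on manifolds with a $G_2$ structure*, arXiv:2101.12605.
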